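# A Short Proof of the Ambiguity Classification of Probabilistic Büchi Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löding and Pirogov determined which restrictions on ambiguity force a probabilistic Büchi automaton to recognize a regular language, under positive, almost-sure and threshold semantics. We give a short, self-contained proof of their full classification. The hardest case, finite ambiguity with a threshold, becomes an elementary induction: remove the most probable run and lower the threshold by its probability.

## 1 Introduction

A probabilistic Büchi automaton (PBA) reads an infinite word and chooses its transitions at random. Baier and Größer [1] introduced the model as a counterpart of Rabin's probabilistic finite automata [12]. A word is accepted under the *positive*, *almost-sure* or *threshold* semantics if its accepting runs have probability $>0$, $=1$ or $>\lambda$, respectively. Each semantics admits non-regular languages [1,2], so one looks for restrictions that restore regularity. Chadha, Sistla and Viswanathan found such restrictions in hierarchical PBA for the first two semantics [4] and in simple PBA for the third [5].

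Löding and Pirogov [9, Theorem 5] generalized these results by a classification in terms of ambiguity, that is, the number of accepting runs on a word. Under positive semantics, countably ambiguous PBA recognize exactly the regular languages. Under almost-sure semantics, exponentially ambiguous PBA and flat PBA recognize exactly the deterministic Büchi languages, whereas countably ambiguous PBA recognize more. Under threshold semantics, finitely ambiguous PBA recognize exactly the regular languages, whereas polynomially ambiguous PBA recognize more.

Most of the work lies in proving regularity in the threshold case. The proof in [9] first shows that sums of boundedly many run probabilities leave a gap below $\lambda$. It deduces that a minimal set of runs exceeding $\lambda$ has at most one very improbable member. It then constructs and verifies an automaton that stores the probabilities of the other members exactly and treats the exceptional one symbolically. For finite words, Fijalkow, Riveros and Worrell [6] had given a different proof. They guess the accepting runs and count their transitions, using Dickson's lemma and the decomposition of downward closed sets into ideals to bound the counters.

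We also guess the accepting runs, but compare their total probability with $\lambda$ in a simpler way. If $k$ probabilities sum to more than $\lambda>0$, then one of them exceeds $\lambda/k$. A run probability above $\lambda/k$ has only finitely many possible values $v$, each of which an automaton can test for. What remains is the same problem for $k-1$ runs and threshold $\lambda-v$. This needs no gap, no minimal set of runs and no well-quasi-order, and the automaton comes from standard closure properties. The induction is modelled on Landau's proof that a number has only finitely many representations as a sum of $k$ unit fractions [7]. The finiteness of the set of values $v$ was already observed in [9, Lemma 3].

Our contribution is this argument (Lemma 3 and Theorem 3). The other parts of the classification follow the ideas of [9] in shortened form. We prove them all, so no result about PBA is assumed. The separate results of [9] on complexity and weak automata are not treated.

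Section 2 fixes notation, Section 3 proves the classification (Theorem 4), and Section 4 concludes.

## 2 Preliminaries

Infinite words are written $w=w(0)w(1)\ldots$, and a tuple of infinite words is read as one word over the product alphabet. NBA and DBA stand for nondeterministic and deterministic Büchi automata. A run is *accepting* if it visits final states infinitely often, and *rejecting* otherwise. A language is *regular* if an NBA recognizes it. A *sink* is a state whose only successor on each letter is itself. We use two classical facts (see [13]).

**(F1)** [3] Regular languages are closed under Boolean operations and under images and preimages of letter-to-letter maps. Every nonempty regular language contains an ultimately periodic word.

**(F2)** [10,13] Every regular language is recognized by a complete deterministic parity automaton. Its states carry priorities, and it accepts if the least priority seen infinitely often is even.

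A PBA $\mathcal A=(Q,\Sigma,\delta,\mu_0,F)$ has finite sets $Q$ of states and $\Sigma$ of letters, an initial distribution $\mu_0$, a distribution $\delta(p,a,\cdot)$ on $Q$ for each state $p$ and letter $a$, and final states $F\subseteq Q$. The probabilities may be arbitrary reals. The initial states and transitions of nonzero probability form an NBA, whose runs are the *runs* of $\mathcal A$. The *weight sequence* of a run $\rho$ on $w$ is

$$\mu_0(\rho(0)),\quad \delta(\rho(0),w(0),\rho(1)),\quad \delta(\rho(1),w(1),\rho(2)),\quad\ldots$$

The runs on $w$ carry the usual measure $\Pr$, in which the continuations of a run prefix have as probability the product of its weights. We write $\mathcal A(w)$ for the probability of the set of accepting runs. The languages $L^{>0}(\mathcal A)$, $L^{=1}(\mathcal A)$ and $L^{>\lambda}(\mathcal A)$ are defined by the corresponding conditions on $\mathcal A(w)$. For a class $\mathsf C$ of automata, $\mathbb L(\mathsf C)$, $\mathbb L^{>0}(\mathsf C)$, etc. are the resulting classes of languages.

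All weights lie in a finite set $W\subseteq(0,1]$, which we take to contain $1$. For $x\in W^\omega$ let $\pi(x)=\prod_t x(t)$. A single run with weight sequence $x$ has probability $\pi(x)$. Choose $\theta\in(0,1)$ above all elements of $W\setminus\{1\}$. Then

$$\pi(x)\le\theta^n\quad\text{if $x$ has at least $n$ entries different from $1$,}\tag{1}$$

and consequently

$$\pi(x)>0\iff x\in W^*1^\omega.\tag{2}$$

By countable additivity,

$$\Pr(R)=\sum_{\rho\in R}\Pr(\rho)\quad\text{for every countable set $R$ of runs on $w$.}\tag{3}$$

As in [9], automata are *trimmed*: the states from which no accepting run starts are merged into one rejecting sink. Trimming preserves accepting runs, acceptance probabilities and determinism, and does not increase the number of run prefixes. We therefore leave it implicit in our constructions. Runs that enter the sink count as runs.

## 3 Ambiguity and Regularity

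We consider the following classes from [9].

- $k$-PBA (*finitely ambiguous*): for some $k$, the automaton is *$k$-ambiguous*, meaning that each word has at most $k$ accepting runs.
- $2^n$-PBA (*at most exponentially ambiguous*, also written $2^k$-PBA in [9]): each word has finitely many accepting runs.
- $n^k$-PBA (*at most polynomially ambiguous*): each word has finitely many accepting runs, and the number of run prefixes on a word of length $n$ is bounded by a polynomial in $n$.
- $\aleph_0$-PBA (*at most countably ambiguous*): each word has countably many accepting runs.
- *Flat* PBA: no state $p$ has two different paths from $p$ to $p$ with the same label.

### 3.1 From deterministic automata to PBA

We begin with the lower bounds on expressive power. The parity construction is a variant of the one in [9, Theorem 1], and the added sink comes from [2].

**Proposition 1.** *Let $0<\lambda<1$.*

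1. *Every DBA language is $L^{=1}(\mathcal B)$ for a flat, $1$-ambiguous PBA $\mathcal B$.*
2. *Every regular language is $L^{>0}(\mathcal B)$ for a $1$-ambiguous PBA $\mathcal B$, and $L^{>\lambda}(\mathcal B')$ for a $2$-ambiguous PBA $\mathcal B'$. Both belong to $n^k$-PBA.*

*Proof.* (1.) Complete the DBA and give every transition probability $1$.

(2.) By (F2), take a deterministic parity automaton for the language, with states $P$, initial state $p_0$, transition function $\eta$ and priorities $c:P\to\{1,\ldots,2m\}$. Let $I=\{2,4,\ldots,2m\}$. The states of $\mathcal B$ are $P\times I\times\{0,1\}$ and a rejecting sink. The initial distribution is uniform on $\{p_0\}\times I\times\{0,1\}$, and $(p,i,1)$ is final if $c(p)=i$. From $(p,i,b)$ on a letter $a$, with $p'=\eta(p,a)$, the automaton moves

- to $(p',i,b)$, if $c(p)\ge i$;
- to $(p',i,0)$ or $(p',i,1)$ with probability $\frac12$ each, if $c(p)<i$ and $b=0$;
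- to the sink, if $c(p)<i$ and $b=1$.

Let $p_0p_1\ldots$ be the run of the parity automaton on $w$. A run of $\mathcal B$ on $w$ is determined by $i$ and by the first time $t$, if any, at which its bit is $1$. So there are only linearly many run prefixes. The possible times $t$ are $0$ and those with $c(p_{t-1})<i$. Hence the run is accepting exactly when $i$ is the least priority seen infinitely often and $t$ is the least time from which all priorities are at least $i$. Rejected words thus have no accepting run, and accepted words have exactly one. That run has positive probability by (2).

For $\mathcal B'$, add a final sink with initial probability $\lambda$ and multiply the other initial probabilities by $1-\lambda$. This adds one run on each word, and $\mathcal B'(w)=\lambda+(1-\lambda)\mathcal B(w)$. ∎

### 3.2 From PBA to Büchi automata

For the two extremal semantics it suffices to look at one run at a time.

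**Theorem 1.** *If $\mathcal A$ is at most countably ambiguous, then $L^{>0}(\mathcal A)$ is regular.*

*Proof.* By (2) and (3), $\mathcal A(w)>0$ iff some accepting run on $w$ eventually takes only transitions of probability $1$. An NBA guesses this run and the time from which this holds. ∎

For almost-sure semantics we need a counting argument from [8] and the breakpoint construction of Miyano and Hayashi [11].

**Lemma 1.** *A flat PBA has countably many runs on each word.*

*Proof.* If $p$ and $q$ lie in the same strongly connected component (SCC), then each word labels at most one path from $p$ to $q$. Otherwise, appending a path back to $p$ would contradict flatness.

Fix a run prefix, ending in $p$. At most $|Q|$ of its continuations stay in the SCC of $p$ forever. Indeed, $|Q|+1$ of them would have pairwise different prefixes at some time, and two of these would end in the same state. Every run eventually stays in one SCC, and there are countably many prefixes. ∎

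**Lemma 2.** *Let $M$ be a set of transitions of $\mathcal A$. Some DBA accepts exactly the words on which every run takes transitions from $M$ infinitely often.*

*Proof.* For $S\subseteq Q$, let $\Delta(S,a)$ be the set of $a$-successors of $S$, and let $\Delta'(S,a)$ be the set of those reached by transitions outside $M$. The DBA has states $(S,T)$ with $S,T\subseteq Q$, and these are final if $T=\emptyset$. It starts in $(\operatorname{supp}\mu_0,\emptyset)$. On $a$ it replaces $S$ by $\Delta(S,a)$. It replaces $T$ by $\Delta'(T,a)$ if $T\ne\emptyset$, and by $\Delta'(S,a)$ otherwise. Let $(S_t,T_t)$ be its state at time $t$ on $w$. Then $S_t$ is the set of states that runs of $\mathcal A$ occupy at time $t$.

Suppose a run $\rho$ avoids $M$ from time $t$ on. If $T_s=\emptyset$ for some $s\ge t$, then $\rho(n)\in T_n$ for all $n>s$. So the DBA rejects. Conversely, suppose the DBA rejects, and let $s$ be the last time with $T_s=\emptyset$. Then arbitrarily long paths avoiding $M$ start in $S_s$ and read $w$ from position $s$. König's lemma gives an infinite such path, which is the tail of a run. ∎

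**Theorem 2.** *If $\mathcal A$ is at most exponentially ambiguous or flat, then $L^{=1}(\mathcal A)$ is recognized by a DBA.*

*Proof.* By Lemma 2, it suffices to find $M$ such that $\mathcal A(w)<1$ iff some run on $w$ takes transitions from $M$ only finitely often.

If each word has finitely many accepting runs, let $M$ consist of the transitions entering $F$. We must show that $\mathcal A(w)<1$ iff there is a rejecting run. One direction is trivial. For the other, a rejecting run has a prefix shared by none of the finitely many accepting runs. The continuations of this prefix all reject and have positive total probability.

If $\mathcal A$ is flat, let $M$ consist of the transitions that enter $F$ or have probability less than $1$. By (2), the runs taking $M$ finitely often are the rejecting runs of positive probability. By Lemma 1 and (3), such a run exists iff $\mathcal A(w)<1$. ∎

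Countable ambiguity does not suffice here. The following example is a smaller version of one used in [2,9].

**Proposition 2.** *There is an $\aleph_0$-PBA $\mathcal A$ for which $L^{=1}(\mathcal A)$ is not regular.*

*Proof.* Take non-final states $p$ (initial) and $q$, and a final sink $f$, with these transitions:

| state | on $a$ | on $b$ |
|---|---|---|
| $p$ | $\frac12p+\frac12q$ | $f$ |
| $q$ | $q$ | $p$ |

An accepting run is determined by its prefix up to the first visit to $f$, so there are countably many. A block $a^nb$ leads from $p$ to $f$ with probability $2^{-n}$, and otherwise back to $p$. Hence $a^{n_1}ba^{n_2}b\ldots$ is rejected with probability $\prod_{i\ge1}(1-2^{-n_i})$. This is $0$ if the $n_i$ are bounded. For $n_i=i+1$ it is at least $1-\sum_{i\ge1}2^{-i-1}=\frac12$. So $(a^*b)^\omega\setminus L^{=1}(\mathcal A)$ is nonempty but contains no ultimately periodic word, and (F1) gives the claim. ∎

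### 3.3 Threshold semantics

The threshold case rests on one statement about sequences of numbers. We allow every real threshold, because the induction lowers it.

**Lemma 3.** *Let $W\subseteq(0,1]$ be finite with $1\in W$. For all $k\ge0$ and $\lambda\in\mathbb R$, the language*

$$S_k(\lambda)=\{(x_1,\ldots,x_k)\in(W^\omega)^k \mid \pi(x_1)+\cdots+\pi(x_k)>\lambda\}$$

*is regular.*

*Proof.* Let $\varepsilon>0$. By (1), the sequences $x$ with $\pi(x)>\varepsilon$ have boundedly many entries different from $1$. They therefore lie in finitely many languages of the form $1^*r_11^*\cdots r_n1^\omega$, and $\pi$ is constant on each of these. So the set $V_\varepsilon$ of values of $\pi$ above $\varepsilon$ is finite, and for each $v\in V_\varepsilon$ the condition $\pi(x)=v$ is regular.

We use induction on $k$, for all $\lambda$ at once. If $k=0$ or $\lambda<0$, then $S_k(\lambda)$ is empty or contains all tuples. Let $k\ge1$. If $\lambda=0$, the condition says that some $x_i$ lies in $W^*1^\omega$, by (2). If $\lambda>0$, then

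$$\sum_{i=1}^k\pi(x_i)>\lambda\iff\bigvee_{i=1}^k\ \bigvee_{v\in V_{\lambda/k}}\Big(\pi(x_i)=v\ \wedge\ \sum_{j\ne i}\pi(x_j)>\lambda-v\Big).$$

The implication from right to left is immediate. For the converse, take a largest summand, which exceeds $\lambda/k$. By the induction hypothesis, the right-hand side is a finite disjunction of conjunctions of regular conditions, so it is regular by (F1). ∎

For example, for $W=\{\frac12,1\}$ the recursion says that two products sum to more than $\frac12$ iff one equals $1$, or one equals $\frac12$ and the other is positive. The very improbable run that needs special treatment in [9] is just the case in which the threshold has dropped to $0$.

**Theorem 3.** *If $\mathcal A$ is $k$-ambiguous and $0<\lambda<1$, then $L^{>\lambda}(\mathcal A)$ is regular.*

*Proof.* By (3), $\mathcal A(w)>\lambda$ iff, for some $j\in\{1,\ldots,k\}$, there are $\rho_1,\ldots,\rho_j\in Q^\omega$ such that

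- $\rho_1,\ldots,\rho_j$ are pairwise different accepting runs on $w$, and
- their weight sequences form a tuple in $S_j(\lambda)$.

Both are regular conditions on the word $(w,\rho_1,\ldots,\rho_j)$ over $\Sigma\times Q^j$. This is clear for the first. For the second, an automaton computes the current weights from the current and previous letters and feeds them to an NBA for $S_j(\lambda)$, which exists by Lemma 3. Now project to $\Sigma$ and take the union over $j$. ∎

Polynomial ambiguity already destroys regularity. We adapt the example of [9, Fig. 2(a)] to an arbitrary threshold. Its probabilities are rational whenever $\lambda$ is.

**Proposition 3.** *For each $0<\lambda<1$ there is an $n^k$-PBA $\mathcal A$ for which $L^{>\lambda}(\mathcal A)$ is not regular.*

*Proof.* Let $\gamma=\min(\lambda,1-\lambda)$. Take a final sink $f$ with initial probability $0$, a rejecting sink $r$ with initial probability $1-\lambda-\gamma$, and three non-final states:

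| state | initial probability | on $a$ | on $b$ | on $e$ |
|---|---|---|---|---|
| $p$ | $\gamma$ | $\frac12p+\frac12s$ | $p$ | $r$ |
| $q$ | $\gamma$ | $q$ | $\frac12q+\frac12r$ | $f$ |
| $s$ | $\lambda-\gamma$ | $s$ | $s$ | $f$ |

A run is determined by its initial state and the time, if any, at which it leaves that state. So there are linearly many run prefixes. A word without $e$ has no accepting run, and after the first $e$ all runs are in sinks. So each word has finitely many accepting runs. Moreover,

$$\mathcal A(a^ib^je^\omega)=\gamma(1-2^{-i})+\gamma2^{-j}+\lambda-\gamma=\lambda+\gamma(2^{-j}-2^{-i}),$$

which exceeds $\lambda$ iff $i>j$. In an NBA for $L^{>\lambda}(\mathcal A)$, two words $a^j$ and $a^i$ with $j<i$ would reach the same set of states. This is impossible, since $a^ib^je^\omega$ is in the language and $a^jb^je^\omega$ is not. ∎

We can now assemble the classification.

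**Theorem 4** (Löding and Pirogov [9, Theorem 5]). *For every $0<\lambda<1$:*

- $\mathbb L^{>0}(k\text{-PBA})=\mathbb L^{>0}(\aleph_0\text{-PBA})=\mathbb L(\text{NBA})$,
- $\mathbb L^{=1}(k\text{-PBA})=\mathbb L^{=1}(2^n\text{-PBA})=\mathbb L^{=1}(\text{flat PBA})=\mathbb L(\text{DBA})\subsetneq\mathbb L^{=1}(\aleph_0\text{-PBA})$,
- $\mathbb L^{>\lambda}(k\text{-PBA})=\mathbb L(\text{NBA})\subsetneq\mathbb L^{>\lambda}(n^k\text{-PBA})$.

*Proof.* By definition, $k\text{-PBA}\subseteq2^n\text{-PBA}\subseteq\aleph_0\text{-PBA}$. Proposition 1 therefore shows that every class in the first and third lines contains $\mathbb L(\text{NBA})$, and every class in the second line contains $\mathbb L(\text{DBA})$. Theorems 1, 2 and 3 give the reverse inclusions needed for the equalities in the three lines. Propositions 2 and 3 show that the two remaining inclusions are strict. ∎

## 4 Conclusion

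The extremal cases of the classification depend on the existence of a single run of a suitable kind. The threshold case reduces to conditions on single runs by repeatedly removing the most probable one. This reduction does not depend on the words being infinite. With $1^*$ in place of $1^\omega$, the proofs of Lemma 3 and Theorem 3 also give the regularity theorem of [6] for finite words, without Dickson's lemma.

## References

1. C. Baier, M. Größer. Recognizing ω-regular languages with probabilistic automata. LICS 2005.
2. C. Baier, M. Größer, N. Bertrand. Probabilistic ω-automata. *J. ACM* 59(1), 2012.
3. J. R. Büchi. On a decision method in restricted second order arithmetic. *Logic, Methodology and Philosophy of Science*, Stanford University Press, 1962.
4. R. Chadha, A. P. Sistla, M. Viswanathan. Power of randomization in automata on infinite strings. *Logical Methods in Computer Science* 7(3:22), 2011.
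5. R. Chadha, A. P. Sistla, M. Viswanathan. Probabilistic Büchi automata with non-extremal acceptance thresholds. VMCAI 2011.
6. N. Fijalkow, C. Riveros, J. Worrell. Probabilistic automata of bounded ambiguity. CONCUR 2017. Extended version: arXiv:2205.08175, Section 5.
7. E. Landau. Über die Klassenzahl der binären quadratischen Formen von negativer Discriminante. *Math. Ann.* 56, 1903.
8. C. Löding, A. Pirogov. On finitely ambiguous Büchi automata. DLT 2018. arXiv:1809.09415.
9. C. Löding, A. Pirogov. Ambiguity, weakness, and regularity in probabilistic Büchi automata. FoSSaCS 2020. arXiv:2004.13692.
10. R. McNaughton. Testing and generating infinite sequences by a finite automaton. *Information and Control* 9(5), 1966.
11. S. Miyano, T. Hayashi. Alternating finite automata on ω-words. *Theoretical Computer Science* 32, 1984.
12. M. O. Rabin. Probabilistic automata. *Information and Control* 6(3), 1963.
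13. W. Thomas. Languages, automata, and logic. *Handbook of Formal Languages*, vol. 3, Springer, 1997.
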